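\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathtools,hyperref}

\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ad}{ad}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\gf}{\mathfrak{g}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Ab}{\mathbf{A}}

\theoremstyle{definition}
\newtheorem{deff}{Definition}[section]
\theoremstyle{plain}
\newtheorem{teo}[deff]{Theorem}
\newtheorem{lem}[deff]{Lemma}
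\newtheorem{prop}[deff]{Proposition}
\newtheorem{cor}[deff]{Corollary}

\begin{document}

\title[The Square Root Problem on Filtered Lie Groups]{Goodman and Triebel--Lizorkin Spaces on Filtered Lie Groups: the Kato Square Root Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Kato's square root problem for forms with bounded measurable coefficients on the Goodman Sobolev spaces of a graded Lie group. The answer is positive whenever the Goodman space is a Triebel--Lizorkin space for some filtration. If at most one degree of the generators has multiplicity one, it is negative in every other case. In particular, Kato's conjecture fails for arbitrarily small scalar perturbations of a hypoelliptic operator with constant coefficients on $\R^3$.
\end{abstract}

\maketitle

\section{Introduction}

A graded Lie group $G$ carries two natural families of Sobolev spaces. The Goodman space $W^{\lambda,2}(G)$ consists of the functions whose left-invariant derivatives of weighted degree at most $\lambda$ are square-integrable. The potential spaces of~\cite{FR} are the domains of the powers of a positive Rockland operator. The second family was extended to filtered Lie groups, and embedded in the scale of the Triebel--Lizorkin spaces $F^{p,q}_\alpha$, in~\cite{BCP,Calzi}, by means of the weighted subcoercive operators of~\cite{ER}. If $d_1,\dots,d_n$ are the degrees of a minimal set of generators and $\dd$ is their least common multiple, then $W^{\lambda,2}=F^{2,2}_\lambda$ when $\lambda$ is a multiple of $\dd$. Little is known about the other Goodman spaces, except that they do not form an interpolation scale.

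A basic feature of the spaces $F^{p,q}_\alpha$ is that they do not depend on the invariant operator which defines them. For operators with bounded measurable complex coefficients, the corresponding question is Kato's square root problem~\cite{Kato}: given a coercive form with domain $W^{\lambda,2}(G)$ and the associated operator $L$, is $W^{\lambda,2}(G)$ the domain of $L^{1/2}$? This is false for abstract forms~\cite{Mc1}. It is true for elliptic operators on $\R^n$ of second order~\cite{CMM,AHLMT} and of higher order~\cite{AHMT}; cf.~also~\cite{AKM}. It is also true for subelliptic operators of second order on Lie groups~\cite{BEM} and, with the appropriate energy space, for Kolmogorov operators~\cite{Nystrom}. For open subsets of $\R^n$ satisfying geometric conditions, cf.~\cite{BEH} and the references therein.

One might expect the answer to be always positive when the form domain is defined by invariant derivatives. We shall see that it depends on the arithmetic of the order $\lambda$. Assume that $\lambda\ge\max_j d_j$, and consider the Newton polyhedron spanned by the $\gamma\in\N^n$ with $\sum_j\gamma_jd_j\le\lambda$. Call \emph{mixed corners} its vertices which have a strictly positive outer normal and do not lie on a coordinate axis. We prove the following.
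\begin{itemize}
\item If there are at least two mixed corners, and no coordinate $2$-plane contains all of them, then Kato's conjecture fails on $W^{\lambda,2}(G)$. It fails for an operator $\sum_iP_i^*aP_i$ with a single smooth scalar coefficient $a$, which is as close to $1$ as we please and tends to $1$ at infinity (Theorem~\ref{teo:neg}).
\item On every filtered Lie group of polynomial growth, Kato's conjecture holds for the orders which are multiples of $\dd$, even with Dirichlet conditions on an arbitrary open set (Theorem~\ref{teo:pos}). After a change of filtration, this covers all the orders without mixed corners.
\item Consequently, if at most one value occurs exactly once among $d_1,\dots,d_n$, then \emph{Kato's conjecture holds on $W^{\lambda,2}(G)$ if and only if $W^{\lambda,2}(G)$ is a Triebel--Lizorkin space for some filtration} (Theorem~\ref{teo:char}). This applies, for instance, to every complex graded group and to the square of every graded group.
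\end{itemize}
For a concrete case, take $\R^3$ with the weights $(2,3,3)$ and
\[
L=\sum_{2\gamma_1+3\gamma_2+3\gamma_3\le\lambda}(-1)^{\abs\gamma}\,\partial^\gamma a\,\partial^\gamma .
\]
The conjecture is true for $\lambda=6$ and false for $\lambda=7$, although for $a=1$ both operators are hypoelliptic.

The classification is not complete for every graded group. We do not settle the orders which have exactly one mixed corner, nor those whose mixed corners all lie in one coordinate $2$-plane. In addition, ellipticity is always understood pointwise, and not merely in the sense of a G\aa rding inequality.

The counterexample comes from the quadratic term in the expansion of $L^{1/2}$ in powers of $a-1$. Two adjacent mixed corners allow us to find, inside this term, a triangular truncation of a martingale transform. The passage from multipliers to martingales through lacunary frequencies is borrowed from~\cite{Bourgain,GMS}.

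The positive result is proved without the $T(b)$ argument of~\cite{AHLMT,AHMT}. We symmetrize the rotated coefficients $e^{i\theta}A$ by the doubling of variables of Cherkaev and Gibiansky~\cite{CG}, which also underlies the coarse-graining method of~\cite{AK}. For each symmetric problem, a multilevel relaxation (cf.~\cite{Xu}) gives a square function estimate. On each ball the outcome is, up to summable errors, a rational function of $e^{2i\theta}$ of bounded degree, and Lagrange interpolation leads back to the original operator. Rational dependence on an auxiliary parameter was used in a similar spirit in~\cite{CT}.

Section~\ref{sec:2} contains the notation and the combinatorics of mixed corners. The counterexample is in Section~\ref{sec:3}, the positive result in Section~\ref{sec:4}, and the characterization in Section~\ref{sec:5}. Sections~\ref{sec:3} and~\ref{sec:4} may be read independently.

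\section{Preliminaries}\label{sec:2}

\subsection{Filtered Groups and Their Sobolev Spaces}

We work in the setting of~\cite[Section 2]{Calzi}. Thus, $G$ is a connected Lie group of polynomial growth, and its Lie algebra $\gf$ has an increasing filtration whose jumps are commensurable and $\ge1$. We write $(U_\lambda)$ for the induced filtration of the algebra $U(G)$ of left-invariant differential operators, $\gf_*$ for the associated graded Lie algebra, and $Q_*$ for its homogeneous dimension. The graded algebra associated with $U(G)$ is the enveloping algebra of $\gf_*$.

Balls refer to the control distance $d$. The Haar measure $\abs{\,\cdot\,}$ is doubling, and $\abs{B(x,t)}\asymp t^{Q_*}$ for $t\le1$. If $B=B(x,t)$, then $cB\coloneqq B(x,ct)$. We write $\norm{\,\cdot\,}$ and $\norm{\,\cdot\,}_B$ for the norms of $L^2(G)$ and $L^2(B)$.

Fix a minimal basis $X_1,\dots,X_n$, that is, a family in $\gf$ which induces a homogeneous basis of $\gf_*/[\gf_*,\gf_*]$. Set $d_j\coloneqq\deg X_j$, and let $\dd$ be the least common multiple of the $d_j$. The words in the $X_j$ of weight at most $\lambda$ span $U_\lambda$. When we say that $G$ is \emph{graded}, we mean that $G$ is simply connected, that the filtration comes from a graduation of $\gf$, and that the $X_j$ are homogeneous.

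\begin{deff}
The Goodman space $W^{\lambda,2}(G)$ is the Hilbert space of the $u\in L^2(G)$ such that $Pu\in L^2(G)$ for every $P\in U_\lambda$.
\end{deff}

The following facts are proved in~\cite{BCP}; cf.~also~\cite[Sections 1--3]{Calzi}.

\begin{prop}\label{prop:known}
Let $m$ be a positive multiple of $\dd$, and set $\Lc\coloneqq\sum_j(X_j^{m/d_j})^*X_j^{m/d_j}$. Then:
\begin{enumerate}
\item[\textnormal{(1)}] $F^{2,2}_\alpha(G)$ is the domain of $(1+\Lc)^{\alpha/(2m)}$ for $\alpha\ge0$, and every $P\in U(G)$ maps $F^{2,2}_{\deg P}(G)$ continuously into $L^2(G)$;
\item[\textnormal{(2)}] $W^{m,2}(G)=F^{2,2}_m(G)=\{u\in L^2(G)\colon X_j^{m/d_j}u\in L^2(G)\text{ for all }j\}$, with equivalent norms;
\item[\textnormal{(3)}] $\norm{Pe^{-t^{2m}\Lc}u}_{L^\infty}\le C_P\,t^{-\deg P-Q_*/2}\norm u$ for $P\in U(G)$ and $t\in(0,1]$.
\end{enumerate}
\end{prop}

\subsection{Forms with Measurable Coefficients}

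Let $D=(P_1,\dots,P_N)$ be a family in $U(G)$ whose span contains the identity. A measurable $N\times N$ matrix function $A$ on $G$ is \emph{$\kappa$-elliptic}, for some $\kappa>0$, if $\abs{A\xi}\le\kappa^{-1}\abs\xi$ and $\operatorname{Re}\langle A\xi,\xi\rangle\ge\kappa\abs\xi^2$ at every point and for every $\xi\in\C^N$. If $V$ is complete for the norm $\norm{Du}$ and dense in $L^2(\Omega)$, the form $\langle ADu,Dv\rangle$ on $V$ defines an invertible maximal accretive operator $L=D^*AD$ in $L^2(\Omega)$. Its domain is dense in $V$.

\begin{deff}
The space $V=W^{\lambda,2}(G)$ has the \emph{Kato property} if $\Dom(L^{1/2})=V$ for every finite family $D$ which spans $U_\lambda$ and for every elliptic $A$.
\end{deff}

\subsection{Mixed Corners}

Take $\lambda\ge\max_jd_j$, and set $k_j\coloneqq\lfloor\lambda/d_j\rfloor$ and $\Ac_\lambda\coloneqq\{\gamma\in\N^n\colon\sum_j\gamma_jd_j\le\lambda\}$.

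\begin{deff}
A \emph{corner} is a point which is the only maximizer of $\gamma\mapsto\gamma\cdot w$ on $\Ac_\lambda$, for some $w\in(0,\infty)^n$. It is \emph{mixed} if its support has at least two elements. The set of mixed corners is denoted by $\Cc_\lambda$. We say that $\Cc_\lambda$ is \emph{non-planar} if it has at least two elements and the union of their supports has at least three elements.
\end{deff}

\begin{lem}\label{lem:corners}
The following hold.
\begin{enumerate}
\item[\textnormal{(1)}] $\Cc_\lambda$ is empty if and only if $\sum_j\gamma_j/k_j\le1$ for every $\gamma\in\Ac_\lambda$.
\item[\textnormal{(2)}] If at most one value occurs exactly once among the $d_j$, then $\Cc_\lambda$ is either empty or non-planar.
\item[\textnormal{(3)}] If $\Cc_\lambda$ is non-planar, then there are $w\in(0,\infty)^n$, two maximizers $\alpha,\alpha'$ of $\gamma\cdot w$ on $\Ac_\lambda$, and two indices $y,z$ with these properties: all the maximizers lie in the segment $[\alpha,\alpha']$; $\alpha_y>\alpha'_y$ and $\alpha_z<\alpha'_z$; neither $\alpha$ nor $\alpha'$ is supported in $\{y,z\}$.
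\end{enumerate}
\end{lem}

\begin{proof}
Let $(\mathbf e_j)$ be the canonical basis of $\R^n$, and set $w^0\coloneqq(1/k_j)_j$.

(1) A mixed corner $\alpha$ is not a convex combination of $0$ and the $k_j\mathbf e_j$, so that $\alpha\cdot w^0>1$. Conversely, if $\gamma\cdot w^0>1$ for some $\gamma\in\Ac_\lambda$, then the maximizer for a generic $w$ close to $w^0$ is a mixed corner.

(2) Take $\alpha\in\Cc_\lambda$. Distinct $i,j\in\supp\alpha$ have $d_i\ne d_j$, since otherwise both $\alpha\pm(\mathbf e_i-\mathbf e_j)$ would belong to $\Ac_\lambda$. Hence, there are $j\in\supp\alpha$ and $j'\notin\supp\alpha$ with $d_j=d_{j'}$. Exchanging these two coordinates gives a second mixed corner, and the two supports cover at least three indices.

(3) Let $O$ be the open set of the $w\in(0,\infty)^n$ such that $\max_{\Ac_\lambda}\gamma\cdot w>\max_jk_jw_j$. At each $w\in O$ some mixed corner $\alpha$ is a maximizer. Since $\alpha\cdot w^0>1$, the segment $[w,w^0]$ lies in $O$, so that $O$ is connected. Remove from $O$ the finitely many subspaces of codimension $2$ on which three non-collinear points of $\Ac_\lambda$ give the same value. The remaining set $O'$ is connected. For $w\in O'$ the maximizers are collinear, and the extreme ones belong to $\Cc_\lambda$.

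Call two mixed corners adjacent if both are maximizers at some $w\in O'$. The sets $\{w\in O'\colon\alpha\text{ is a maximizer}\}$, $\alpha\in\Cc_\lambda$, are non-empty, relatively closed, and cover $O'$. Therefore, the adjacency graph is connected. If $\alpha$ and $\alpha'$ are adjacent, then $\alpha-\alpha'$ has entries of both signs, as it is orthogonal to a positive vector.

Assume that all the mixed corners have supports with two elements. Then two adjacent ones have different supports, and we take $y\in\supp\alpha\setminus\supp\alpha'$ and $z\in\supp\alpha'\setminus\supp\alpha$. Otherwise, take $\alpha$ with at least three non-zero entries, any adjacent $\alpha'$, and any $z$ with $\alpha_z<\alpha'_z$. Take $y\in\supp\alpha\setminus\supp\alpha'$ if this set is not empty, and any $y$ with $\alpha_y>\alpha'_y$ if it is empty.
\end{proof}

\section{Failure of the Kato Property}\label{sec:3}

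In this section $G$ is graded, $\lambda\ge\max_jd_j$, $V=W^{\lambda,2}(G)$, and $D$ is any finite family which spans $U_\lambda$. For a scalar function $a$ with $\abs{a-1}\le1/2$, we set $L_a\coloneqq D^*aD$.

\begin{teo}\label{teo:neg}
Assume that $\Cc_\lambda$ is non-planar, and take $\varepsilon\in(0,1/2]$. Then there is $a\in C^\infty(G)$, with $\abs{a-1}\le\varepsilon$ and $a\to1$ at infinity, such that $W^{\lambda,2}(G)\not\subseteq\Dom(L_a^{1/2})$.
\end{teo}

We need some notation and two lemmas. The $X_j$ identify $G/[G,G]$ with $\R^n$. For $\omega\in\R^n$, let $e_\omega$ be the character of $G$ such that $X_je_\omega=i\omega_je_\omega$. Then $De_\omega=D(\omega)e_\omega$, where
\[
D(\omega)=\sum_{\gamma\in\Ac_\lambda}\omega^\gamma v_\gamma .
\]
The vectors $v_\gamma\in\C^N$ are linearly independent, because the components of $D(\omega)$ span all these monomials. Set $\mu(\omega)\coloneqq\abs{D(\omega)}>0$ and $\nu(\omega)\coloneqq D(\omega)/\mu(\omega)$. With $\mu_i=\mu(\omega^i)$ and $\nu_i=\nu(\omega^i)$, define
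\[
\sigma(\omega^0,\omega^1,\omega^2)\coloneqq\frac{\mu_1^2\,\mu_2}{(\mu_0+\mu_1)(\mu_1+\mu_2)(\mu_0+\mu_2)}\,\langle\nu_0,\nu_1\rangle\langle\nu_1,\nu_2\rangle .
\]
For trigonometric polynomials on $G$, that is, finite sums $f=\sum_\omega\hat f(\omega)e_\omega$, set
\[
S(b;f,h)\coloneqq\sum_{\omega^0,\omega^1,\omega^2}\sigma(\omega^0,\omega^1,\omega^2)\,\hat f(\omega^0)\,\hat b(\omega^1-\omega^0)\,\hat b(\omega^2-\omega^1)\,\overline{\hat h(\omega^2)} .
\]
Finally, let $\chi_r$ be the dilates of a fixed function in $C_c^\infty(G)$, normalized so that $\norm{\chi_r}=1$ and spreading out as $r\to\infty$. By homogeneity and the Riemann--Lebesgue lemma,
\begin{equation}\label{eq:window}
\norm{P(\chi_re_\omega)-\chi_rPe_\omega}\to0\quad(P\in U(G)),\qquad\langle\chi_re_\omega,\chi_re_{\omega'}\rangle\to0\quad(\omega\ne\omega').
\end{equation}

\begin{lem}\label{lem:second}
If the conclusion of Theorem~\ref{teo:neg} fails for some $\varepsilon$, then there is $C>0$ such that
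\begin{equation}\label{eq:S}
\abs{S(b;f,h)}\le C\norm b_{L^\infty}^2\norm{\hat f}_{\ell^2}\norm{\hat h}_{\ell^2}
\end{equation}
for all trigonometric polynomials $b,f,h$.
\end{lem}

\begin{proof}
\textsc{Step I} For $u,v\in V$, set
\[
\Phi(a;u,v)\coloneqq\frac1\pi\int_0^\infty s^{-1/2}\langle L_a(s+L_a)^{-1}u,v\rangle\,\dd s .
\]
The function $u_s\coloneqq u-s(s+L_a)^{-1}u$ satisfies $s\norm{u_s}^2+\langle aDu_s,Du_s\rangle=\langle aDu,Du_s\rangle$. Hence, the operators $s(s+L_a)^{-1}$ are uniformly bounded on $V$, and the integrand is at most
\begin{equation}\label{eq:dom}
Cs^{-1/2}\min(1,s^{-1})\norm{Du}\norm{Dv}.
\end{equation}
Thus, $\Phi$ is continuous on $V\times V$ and holomorphic in $a$. It is also continuous with respect to almost everywhere convergence of sequences of coefficients, by the identity
\[
(s+L_{a'})^{-1}-(s+L_a)^{-1}=(s+L_{a'})^{-1}D^*(a-a')D(s+L_a)^{-1}.
\]

Let $K(a)$ be the supremum of $\abs{\Phi(a;u,v)}$ over the $u,v\in V$ with $\norm{Du}\le1$ and $\norm v\le1$. It is invariant under left translations of $a$. For $u\in\Dom(L_a)$ one has $\Phi(a;u,v)=\langle L_a^{1/2}u,v\rangle$. By the closed graph theorem and density, $V\subseteq\Dom(L_a^{1/2})$ implies $K(a)<\infty$.

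\textsc{Step II} We claim that $K$ is bounded on some ball of $L^\infty(G)$ centred at $1$. Otherwise, there are $b_j$ with $\abs{b_j}\le\varepsilon/j$ and $K(1+b_j)>j$. By the continuity just mentioned, we may take $b_j\in C_c^\infty(G)$. For the same reason, there is a ball $B_j\supseteq\supp b_j$ such that $K(a)>j$ whenever $\abs{a-1}\le1/2$ and $a=1+b_j$ on $B_j$. Choose pairwise disjoint left translates of the $B_j$ which tend to infinity, and let $a-1$ be the sum of the corresponding translates of the $b_j$. Then $K(a)=\infty$, so that $a$ satisfies the conclusion of Theorem~\ref{teo:neg}. This proves the claim.

\textsc{Step III} Set $R_s\coloneqq(s+L_1)^{-1}$. The coefficient of $\zeta^2$ in $\Phi(1+\zeta b;u,v)$ is
\[
-\frac1\pi\int_0^\infty s^{1/2}\langle R_sD^*bDR_sD^*bDR_su,v\rangle\,\dd s .
\]
By Cauchy's inequalities, its modulus is at most $C\norm b_{L^\infty}^2\norm{Du}\norm v$, and its integrand obeys a bound of the form~\eqref{eq:dom}. Take $u=\chi_r\sum_\omega\mu(\omega)^{-1}\hat f(\omega)e_\omega$ and $v=\chi_rh$. By~\eqref{eq:window}, for fixed $s$ one has $R_s(\chi_re_\omega)=(s+\mu(\omega)^2)^{-1}\chi_re_\omega+o(1)$ in $V$. Likewise, $D$ and $D^*$ act on these functions through $D(\omega)$ and $D(\omega)^*$, up to errors which tend to $0$ in $L^2$. Let $r\to\infty$. Since
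\[
\frac1\pi\int_0^\infty\frac{s^{1/2}\,\dd s}{(s+\mu_0^2)(s+\mu_1^2)(s+\mu_2^2)}=\frac1{(\mu_0+\mu_1)(\mu_1+\mu_2)(\mu_0+\mu_2)},
\]
dominated convergence gives~\eqref{eq:S}.
\end{proof}

On the torus $\T^M$, with its probability Haar measure, let $E_l$ be the conditional expectation with respect to the first $l$ variables. Set $\epsilon_{jk}\coloneqq1$, $1/2$, $0$ according as $j<k$, $j=k$, $j>k$.

\begin{lem}\label{lem:mart}
Take $c\in[0,1)$. Let $T=\tau_0E_0+\sum_{l=1}^M\tau_l(E_l-E_{l-1})$, where $\tau_0\in[0,1]$ and $\tau_1,\dots,\tau_M$ take the values $1$ and $c$ alternately. Then there is a partition $S_1,\dots,S_{2^M}$ of $\T^M$ such that
\[
\sum_k\int_{S_k}\abs[\Big]{T\Big(\sum_j\epsilon_{jk}\mathbf 1_{S_j}\Big)}\ge c_1(1-c)\sqrt M-c_2,
\]
where $c_1,c_2>0$ are absolute constants.
\end{lem}

\begin{proof}
Let $r_l=\pm1$ indicate the half of $\T$ which contains the $l$-th variable. Let the $S_j$ be the level sets of $(r_1,\dots,r_M)$, in lexicographic order. On $S_k$, define $F_l\coloneqq E_l(\sum_j\epsilon_{jk}\mathbf 1_{S_j})-1/2$. Then $F_M=0$ and $F_{l-1}=F_l/2+r_l/4$, so that $F_l=\sum_{i>l}2^{l-i-1}r_i$. The function to be integrated is the modulus of
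\[
\tau_0(F_0+1/2)+\sum_{l=1}^M\tau_l(F_l-F_{l-1})=\pm(1-c)\sum_{l=0}^M(-1)^lF_l+O(1).
\]
In the last sum the coefficient of each $r_i$ has modulus at least $1/4-1/8$. Khintchine's inequality concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:neg}]
By Lemma~\ref{lem:second}, it suffices to derive a contradiction from~\eqref{eq:S}. Take $w,\alpha,\alpha',y,z$ as in Lemma~\ref{lem:corners}\,(3). Set $p\coloneqq\alpha_y-\alpha'_y\ge1$, $q\coloneqq\alpha'_z-\alpha_z\ge1$, and $a_l\coloneqq(p+q)^l$. Let $\bar v,\bar v'$ be the unit vectors in the directions of $v_\alpha,v_{\alpha'}$, and set $c\coloneqq\abs{\langle\bar v,\bar v'\rangle}^2<1$. Fix $M$, and let $j,k$ range in $\{1,\dots,2^M\}$.

\textsc{Step I} We choose frequencies which depend on a large parameter $\rho$. For $l=1,\dots,M$, set $\theta_l\coloneqq\rho^{a_l}\mathbf e_y$ if $l$ is odd and $\theta_l\coloneqq\rho^{a_l}\mathbf e_z$ if $l$ is even. For $\mathbf n\in\Z^M$, write $\theta(\mathbf n)\coloneqq\sum_ln_l\theta_l$. Set $\Omega\coloneqq(1,\dots,1)$. Let $\xi^j\in\R^n$ have $y$-th coordinate $\rho^{a_{M+2}}$, $z$-th coordinate $\rho^{a_{M+1}}$, and all the other coordinates equal to $\rho^{-s_j}$, where $s_1>s_2>\dots>s_{2^M}>0$ do not depend on $\rho$.

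Both $(\xi^j)^\alpha$ and $(\xi^j)^{\alpha'}$ are powers of $\rho$. Their exponents are strictly decreasing affine functions of $s_j$, because neither $\alpha$ nor $\alpha'$ is supported in $\{y,z\}$. These two affine functions are distinct, because $pa_{M+2}>qa_{M+1}$. We take the $s_j$ so large that both exponents are negative, and that the same one of them is strictly larger for every $j$. Let $\bar v_*\in\{\bar v,\bar v'\}$ correspond to the larger one.

\textsc{Step II} Let $g_j,h_k,\varphi_j,\psi_k$ be trigonometric polynomials on $\T^M$ with
\begin{equation}\label{eq:normal}
\sum_j\norm{g_j}_{L^2}^2\le1,\quad\sum_k\norm{h_k}_{L^2}^2\le1,\quad\sum_j\abs{\varphi_j}\le1,\quad\sum_k\abs{\psi_k}\le1 .
\end{equation}
For such a polynomial $g$, write $g^\sharp\coloneqq\sum_{\mathbf n}\hat g(\mathbf n)e_{\theta(\mathbf n)}$. Given unimodular numbers $\zeta_j,\zeta'_k$, set
\[
f\coloneqq\sum_j\zeta_je_{\xi^j}g_j^\sharp,\qquad h\coloneqq\sum_k\zeta'_ke_{\xi^k}h_k^\sharp,\qquad b\coloneqq\sum_j\overline{\zeta_j}\,e_{\Omega-\xi^j}\varphi_j^\sharp+\sum_k\zeta'_ke_{\xi^k-\Omega}\psi_k^\sharp .
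\]
Then $\abs b\le2$ and, for large $\rho$, $\norm{\hat f}_{\ell^2}\le1$ and $\norm{\hat h}_{\ell^2}\le1$. These bounds are preserved if we apply to all the frequencies the linear map $\Theta_R\omega\coloneqq(R^{w_i}\omega_i)_i$.

We insert the transformed polynomials in~\eqref{eq:S} and average over the $\zeta_j,\zeta'_k$. A term which involves $g_j$ and $h_k$ survives only if its two factors from $b$ involve $\varphi_j$ and $\psi_k$. Before $\Theta_R$ is applied, its frequencies are $\omega^0=\xi^j+\theta(\mathbf n^0)$, $\omega^2=\xi^k+\theta(\mathbf n^2)$, and
\[
\text{(i)}\quad\omega^1=\Omega+\theta(\mathbf n^1)\qquad\text{or}\qquad\text{(ii)}\quad\omega^1=\xi^j+\xi^k-\Omega+\theta(\mathbf n^1),
\]
according as $\varphi_j$ or $\psi_k$ acts first. Only finitely many $\mathbf n^i$ occur. For large $\rho$, the map $\theta$ is injective on the relevant indices and no coordinate of $\omega^0,\omega^1,\omega^2$ vanishes.

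As $R\to\infty$, $R^{-\alpha\cdot w}D(\Theta_R\omega)$ tends to
\[
D_0(\omega)\coloneqq\sum_{\gamma\in\Ac_\lambda\cap[\alpha,\alpha']}\omega^\gamma v_\gamma,
\]
which is non-zero at these frequencies. Since $\sigma$ does not change when $D$ is multiplied by a positive constant, the sum of the surviving terms is bounded by $4C$ also when $\mu,\nu,\sigma$ are computed from $D_0$. We compute them in this way from now on.

\textsc{Step III} Now let $\rho\to\infty$. One has $\mu(\omega)\asymp\abs{\omega^\alpha}+\abs{\omega^{\alpha'}}$. Moreover, $\nu(\omega)$ tends, up to its sign, to $\bar v$ if $\abs{\omega^{\alpha-\alpha'}}\to\infty$, and to $\bar v'$ if $\abs{\omega^{\alpha-\alpha'}}\to0$.

The perturbations $\theta(\mathbf n)$ are negligible in each coordinate of $\xi^j$, and these coordinates are positive. By \textsc{step I},
\[
\nu_0,\nu_2\to\bar v_*,\qquad\mu_0,\mu_2\to0,\qquad\frac{\mu_2}{\mu_0+\mu_2}\to\epsilon_{jk}.
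\]
In both cases (i) and (ii) every coordinate of $\omega^1$ has modulus at least $1/2$, so that $\mu_1$ is bounded from below. Hence,
\[
\sigma(\omega^0,\omega^1,\omega^2)=\epsilon_{jk}\abs{\langle\bar v_*,\nu_1\rangle}^2+o(1).
\]

In case (ii), $\abs{(\omega^1)^{\alpha-\alpha'}}\to\infty$, so that $\abs{\langle\bar v_*,\nu_1\rangle}^2$ tends to a constant $c'\in[0,1]$. In case (i), $\abs{(\omega^1)^{\alpha-\alpha'}}=\abs{\omega^1_y}^p\abs{\omega^1_z}^{-q}$. Let $l$ be the largest index with $n^1_l\ne0$. By the choice of the $a_l$, this ratio tends to $\infty$ if $l$ is odd, and to $0$ if $l$ is even. Therefore, $\abs{\langle\bar v_*,\nu_1\rangle}^2$ tends to a number $\tau_l$, and the $\tau_l$ take the values $1$ and $c$ alternately. For $\mathbf n^1=0$ we get some $\tau_0\in[0,1]$. The Fourier multiplier on $\T^M$ with these values is an operator $T$ as in Lemma~\ref{lem:mart}. We have shown that
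\[
\abs[\bigg]{\sum_{j,k}\epsilon_{jk}\int_{\T^M}\psi_k\overline{h_k}\,\big(T(\varphi_jg_j)+c'\varphi_jg_j\big)}\le4C .
\]
By~\eqref{eq:normal}, the terms with $c'$ contribute at most $1$.

Fej\'er means preserve~\eqref{eq:normal}, so that the inequality extends to bounded measurable functions which satisfy~\eqref{eq:normal}. Take $g_j=\varphi_j=h_j=\mathbf 1_{S_j}$, and let $\psi_k$ be $\mathbf 1_{S_k}$ times the sign of $T(\sum_j\epsilon_{jk}\mathbf 1_{S_j})$. Lemma~\ref{lem:mart} gives $c_1(1-c)\sqrt M-c_2\le4C+1$, which is false for large $M$.
\end{proof}

\section{Weighted Subcoercive Forms}\label{sec:4}

In this section $G$ is any filtered Lie group of polynomial growth, and $m$ is a positive multiple of $\dd$. We fix a family $D=(P_1,\dots,P_N)$ in $U_m$ whose span contains the identity and the $X_j^{m/d_j}$. By Proposition~\ref{prop:known}, $\norm{Du}$ is an equivalent norm on $W^{m,2}(G)$.

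\begin{teo}\label{teo:pos}
Take $\kappa>0$. There is $C>0$ such that the following holds. Let $\Omega$ be an open subset of $G$, let $V$ be the closure of $C^\infty_c(\Omega)$ in $W^{m,2}(G)$, and let $L=D^*AD$ be the operator defined on $V$ by a $\kappa$-elliptic $A$. Then $\Dom(L^{1/2})=V$, and
\[
C^{-1}\norm{Du}\le\norm{L^{1/2}u}\le C\norm{Du}\qquad(u\in V).
\]
\end{teo}

The proof occupies the rest of the section. The implicit constants depend only on the filtered group, $m$, $D$, and $\kappa$. The only property of $V$ that matters is that it is closed and stable under multiplication by test functions.

\subsection{Local Estimates}

Fix a basis $Y_1,\dots,Y_\ell$ of $\gf$ compatible with the filtration. For $\beta\in\N^\ell$, write $Y^\beta\coloneqq Y_1^{\beta_1}\cdots Y_\ell^{\beta_\ell}$ and $[\beta]\coloneqq\sum_i\beta_i\deg Y_i$. The $Y^\beta$ with $[\beta]\le\lambda$ form a basis of $U_\lambda$. All the balls in this subsection have radius smaller than a fixed small constant.

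Let $K$ be a large integer, to be fixed in Lemma~\ref{lem:poinc}. For a ball $B$ of radius $t$, let $\Tc(B)$ be the set of the $f\in C_c^\infty(B)$ with $\abs{Y^\beta f}\le t^{-[\beta]}\abs B^{-1/2}$ for $\abs\beta\le K$. Define
\[
\norm v_{B,*}\coloneqq\sup_{f\in\Tc(B)}\abs{\langle v,f\rangle}\le\norm v_B,\qquad N_B(v)\coloneqq\sum_{[\beta]\le m}t^{[\beta]-m}\norm{Y^\beta v}_B .
\]
For a field $w\in L^2(G;\C^N)$, define
\[
\rho_B(w)\coloneqq\sup\{\abs{\langle w,D\varphi\rangle}\colon\varphi\in V,\ \varphi=0\text{ outside }B,\ \norm{D\varphi}\le1\}.
\]
An \emph{atom} on $B$ is a function $F\colon G\to\C^N$ which vanishes outside $B$, has integral $0$, is bounded by $\abs B^{-1/2}$, and has Lipschitz constant at most $t^{-1}\abs B^{-1/2}$. We let $\osc_B(w)$ be the supremum of $\abs{\langle w,F\rangle}$ over these atoms.

For every $B$ there is $\chi_B\in C_c^\infty(2B)$, with values in $[0,1]$, such that $\chi_B=1$ on $B$ and $\abs{Y^\beta\chi_B}\le C_\beta t^{-[\beta]}$ (cf.~\cite[Section 4]{Calzi}). Proposition~\ref{prop:known} and the spectral theorem give, for $s\in(0,1]$, $[\beta]\le m$, and $u\in W^{m,2}(G)$,
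\begin{equation}\label{eq:interp}
s^{[\beta]}\norm{Y^\beta u}\lesssim s^m\norm{Du}+\norm u,\qquad\norm{u-e^{-s^{2m}\Lc}u}\lesssim s^m\norm{Du}.
\end{equation}
If $u$ vanishes outside $B$, then $\norm u^2=\langle u,u-e^{-s^{2m}\Lc}u\rangle+\langle u,\chi_Be^{-s^{2m}\Lc}u\rangle$. We use Proposition~\ref{prop:known}\,(3), first with $s/t$ large and then with $s/t$ small, and find
\begin{equation}\label{eq:fried}
\norm u\lesssim t^m\norm{Du},\qquad\norm u\le\varepsilon t^m\norm{Du}+C_\varepsilon\norm u_{2B,*}\quad(\varepsilon>0).
\end{equation}

\begin{lem}\label{lem:cacc}
For $v\in V$ and for every ball $B$ of radius $t$,
\[
N_B(v)\lesssim\rho_{2B}(ADv)+t^{-m}\norm v_{2B,*}.
\]
The same holds with $A^*$ in place of $A$.
\end{lem}

\begin{proof}
Let $N'_B$ be the part of $N_B$ with $[\beta]<m$, and write $\chi=\chi_B$. By Leibniz's rule, $\norm{D(\chi v)-\chi Dv}\lesssim N'_{2B}(v)$ and $\norm{D(\chi v)}\lesssim N_{2B}(v)$, and the same holds for $\chi^2$. Applying~\eqref{eq:interp} and~\eqref{eq:fried} to $\chi v$, we get
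\[
N_B(v)\lesssim\norm{\chi Dv}+N'_{2B}(v),\qquad N'_B(v)\le\varepsilon N_{2B}(v)+C_\varepsilon t^{-m}\norm v_{4B,*}.
\]
In addition, by comparing $\chi^2Dv$ with $D(\chi^2v)$,
\[
\kappa\norm{\chi Dv}^2\le\abs{\langle ADv,\chi^2Dv\rangle}\lesssim N_{2B}(v)\big(\rho_{2B}(ADv)+N'_{2B}(v)\big).
\]
Therefore, for every $\varepsilon>0$,
\begin{equation}\label{eq:pre}
N_B(v)\le\varepsilon N_{4B}(v)+C_\varepsilon\big(\rho_{2B}(ADv)+t^{-m}\norm v_{8B,*}\big).
\end{equation}

We absorb the first term as in~\cite{Simon}. Fix $B=B(x,t)$, and let $H$ be the right-hand side in the statement. Call $B'=B(x',r)$ admissible if $d(x,x')+8r\le2t$. There is a fixed $a\ge m$ such that, for admissible $B'$, the bracket in~\eqref{eq:pre} for $B'$ is $\lesssim(t/r)^aH$. The supremum $\Sigma$ of $(r/t)^aN_{B'}(v)$ over the admissible balls is finite. Each $4B'$ is covered by boundedly many admissible balls of radius $r/2$, so that $\Sigma\le C\varepsilon\Sigma+C_\varepsilon H$. Hence $\Sigma\lesssim H$, and it suffices to cover $B$ by boundedly many admissible balls of radius $t/8$.
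\end{proof}

\begin{lem}\label{lem:ideal}
There is $M_0\ge m$ such that every $P\in U(G)$ may be written as $\sum_jZ_jX_j^{m/d_j}+R$, where $R\in U_{M_0}$ and each non-zero $Z_j$ has no constant term and has degree at most $\deg P-m$.
\end{lem}

\begin{proof}
Let $\bar X_j$ be the class of $X_j$ in $\gf_*$, and let $I$ be the left ideal of $U(\gf_*)$ generated by the $\bar X_j^{m/d_j}$. Since $\ad\bar X_j$ is locally nilpotent on $U(\gf_*)$, each $\bar X_j$ is locally nilpotent on $U(\gf_*)/I$. If $Y\in\gf_*$ is locally nilpotent on this module, then so is $e^{s\ad\bar X_j}Y=e^{s\bar X_j}Ye^{-s\bar X_j}$. The span of these $Y$ is then stable under every $\ad\bar X_j$. As it contains the generators, it equals $\gf_*$.

Thus, $I$ contains a power of each element of some basis of $\gf_*$, and has finite codimension by the Poincar\'e--Birkhoff--Witt theorem. Being graded, $I$ contains every homogeneous element of degree larger than some $M_0\ge m$. If $\deg P>M_0$, we express the principal part of $P$ through the generators of $I$, lift the coefficients to $U(G)$, and conclude by induction on the degree.
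\end{proof}

\begin{lem}\label{lem:poinc}
If $K$ is large enough, there are $q\in\N$ and $\Lambda_0\ge1$ with the following property. For every ball $B$ of radius $t$, there is a subspace of $W^{m,2}(G)$ of codimension at most $q$ on which
\[
t^{-m}\norm v_{B,*}\lesssim\osc_{\Lambda_0B}(Dv)+t\norm{Dv}_{\Lambda_0B}.
\]
\end{lem}

\begin{proof}
We may assume that $B$ is centred at the identity. Set $\Psi_t(\xi)\coloneqq\exp(\sum_it^{\deg Y_i}\xi_iY_i)$. There are a fixed open cube $Q$ and a constant $\Lambda_0$ such that $B\subseteq\Psi_t(Q)\subseteq\Lambda_0B$ for small $t$ (cf.~\cite[Section 6]{ER}).

As $t\to0$, the structure constants of the basis $(t^{\deg Y_i}Y_i)$ tend to those of $\gf_*$. Hence, in the coordinates $\xi$, these fields converge smoothly on $\overline Q$ to a frame. It follows that
\[
\partial_\xi^\alpha=\sum_{\abs\beta\le\abs\alpha}b_{\alpha\beta}\,t^{[\beta]}Y^\beta,
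\]
where the $b_{\alpha\beta}\circ\Psi_t$ are bounded in $C^\infty(\overline Q)$ uniformly in $t$. Comparing with the unscaled coordinates, we also get $t^{[\beta]}b_{\alpha\beta}=t^{[\alpha]}a_{\alpha\beta}$, where the $a_{\alpha\beta}$ are real, smooth near the identity, and independent of $t$.

Fix an integer $M\ge M_0+m+1$. By repeated integration in one variable at a time, every $g\in C_c^\infty(Q)$ equals $\sum_{\abs\alpha=M}\partial^\alpha g_\alpha$ plus an element of a fixed finite-dimensional subspace $\mathcal P$ of $C_c^\infty(Q)$ which has the same moments of order $<M$. Here $g_\alpha\in C_c^\infty(Q)$ and $\norm{g_\alpha}_{C^K}\lesssim\norm g_{C^K}$. Set $q\coloneqq\dim\mathcal P$, and consider the $v$ such that $v\circ\Psi_t$ is orthogonal to $\mathcal P$.

Take $f\in\Tc(B)$, and apply this decomposition to $f\circ\Psi_t$ times the density of the Haar measure. We see that $\langle v,f\rangle$ is a sum of boundedly many terms $t^{[\beta]}\langle Y^\beta v,b_{\alpha\beta}f_\alpha\rangle$, with $\abs\alpha=M$ and $f_\alpha$ in a fixed multiple of $\Tc(\Lambda_0B)$. Decompose $Y^\beta$ by Lemma~\ref{lem:ideal}. The term becomes
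\[
t^m\sum_j\big\langle X_j^{m/d_j}v,\,t^{[\beta]-m}Z_j^*(b_{\alpha\beta}f_\alpha)\big\rangle+t^{[\alpha]}\big\langle v,R^*(a_{\alpha\beta}f_\alpha)\big\rangle .
\]
Let $K$ exceed the orders of all the $Z_j$ and $R$ which occur. Then $t^{[\beta]-m}Z_j^*(b_{\alpha\beta}f_\alpha)$ has the size and the Lipschitz constant of an atom on $\Lambda_0B$, up to a constant. Its integral vanishes, since $Z_j$ has no constant term and $G$ is unimodular. The last term is $\lesssim t^{M-M_0}\norm v_{\Lambda_0B}$. The assertion follows, because $v$ and the $X_j^{m/d_j}v$ are linear combinations of the components of $Dv$.
\end{proof}

\subsection{Relaxation for Hermitian Coefficients}

Set $\Lambda\coloneqq32\Lambda_0$ and $t_i\coloneqq8^{-i}t_0$, where $t_0$ is a small constant. For every $i\in\N$, choose a maximal $t_i$-separated subset of $G$, and let $\mathcal B_i$ be the family of the balls of radius $t_i$ centred at its points. A ball $B\in\mathcal B_i$ is said to have level $i$, and we set $B^*\coloneqq2\Lambda B$. We fix a last level $i_1$ and only consider levels $i\le i_1$. No constant will depend on $i_1$.

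In $\mathfrak H\coloneqq L^2(G;\C^N)^2$, consider the closed subspace $\Kc\coloneqq DV\times(DV)^\perp$. Let $\Pi_B$ be the orthogonal projection onto the space $\Kc_B$ of the elements of $\Kc$ which vanish outside $B^*$. By bounded overlap, the positive operators $M_i\coloneqq\sum_{B\in\mathcal B_i}\Pi_B$ are uniformly bounded.

Let $\Ab$ be the multiplication by a Hermitian matrix function on $\mathfrak H$ which is bounded above and below by positive constants. The estimates in this subsection also depend on these two constants. Choose $\tau>0$ with $\tau\norm{\Ab}\sup_i\norm{M_i}\le1$, and define
\[
\mathbf U_{i_1+1}\coloneqq I,\qquad\mathbf U_i\coloneqq(I-\tau M_i\Ab)\mathbf U_{i+1},\qquad Q_B\coloneqq\Pi_B\Ab\mathbf U_{i+1}\quad(B\in\mathcal B_i).
\]
Then
\begin{equation}\label{eq:tele}
I-\mathbf U_{i+1}=\tau\sum_{k>i}\sum_{B'\in\mathcal B_k}Q_{B'},
\end{equation}
and this operator takes values in $\Kc$. The operator $\mathbf U_{i+1}$ enlarges supports by at most $\sum_{k>i}4\Lambda t_k<\Lambda t_i$. In particular, $Q_B\mathbf x$ only depends on the restriction of $\mathbf x$ to $3\Lambda B$.

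\begin{lem}\label{lem:relax}
The operators $\mathbf U_i$ are uniformly bounded, and $\sum_B\norm{Q_B\mathbf x}^2\lesssim\norm{\mathbf x}^2$ for $\mathbf x\in\mathfrak H$. If $\mathbf C\colon\mathfrak H\to L^2(G;\C^N)$ is the multiplication by a bounded matrix function, then
\[
\sum_i\sum_{B\in\mathcal B_i}\osc_{\Lambda B}(\mathbf C\mathbf U_{i+1}\mathbf x)^2\lesssim\norm{\mathbf C}^2\norm{\mathbf x}^2 .
\]
\end{lem}

\begin{proof}
\textsc{Step I} Set $[\mathbf x,\mathbf y]\coloneqq\langle\Ab\mathbf x,\mathbf y\rangle$ and $S_k\coloneqq2\tau M_k-\tau^2M_k\Ab M_k$, so that $\tau M_k\le S_k\le2\tau M_k$. Expanding the definition of $\mathbf U_k$ and summing over $k$, we get
\begin{equation}\label{eq:energy}
[\mathbf U_i\mathbf x,\mathbf U_i\mathbf y]=[\mathbf x,\mathbf y]-\sum_{k\ge i}\langle S_k\Ab\mathbf U_{k+1}\mathbf x,\Ab\mathbf U_{k+1}\mathbf y\rangle .
\end{equation}
The first two assertions follow by taking $\mathbf y=\mathbf x$.

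\textsc{Step II} Assume that $\norm{\mathbf C}=\norm{\mathbf x}=1$, and set $\mathbf E\coloneqq\Ab^{-1}\mathbf C^*$. Take atoms $F_B$ on the balls $\Lambda B$, and finitely many numbers $c_B$ with $\sum_B\abs{c_B}^2=1$. Set
\[
g_i\coloneqq\sum_{B\in\mathcal B_i}c_BF_B,\qquad g\coloneqq\sum_ig_i,\qquad g_{<k}\coloneqq\sum_{i<k}g_i,\qquad\gamma_i^2\coloneqq\sum_{B\in\mathcal B_i}\abs{c_B}^2 .
\]
By duality, we have to bound $\sum_i[\mathbf U_{i+1}\mathbf x,\mathbf Eg_i]$.

For $B\in\mathcal B_i$, the field $(I-\mathbf U_{i+1})\mathbf EF_B$ belongs to $\Kc_B$ and has bounded norm. Its pairing $[\,\cdot\,,\cdot\,]$ with $\mathbf U_{i+1}\mathbf x$ is then $\lesssim\norm{Q_B\mathbf x}$. We may therefore replace $\mathbf Eg_i$ with $\mathbf U_{i+1}\mathbf Eg_i$. By~\eqref{eq:energy} and the Cauchy--Schwarz inequality for the $S_k$, it remains to show that
\begin{equation}\label{eq:para}
\norm g^2+\sum_k\sum_{B\in\mathcal B_k}\norm{Q_B\mathbf Eg_{<k}}^2\lesssim1 .
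\end{equation}

\textsc{Step III} The cancellation and the regularity of atoms give $\abs{\langle g_i,g_k\rangle}\lesssim8^{-\abs{i-k}}\gamma_i\gamma_k$, so that $\norm g\lesssim1$. For $B\in\mathcal B_k$, let $\xi_B$ be the average of $g$ against a positive Lipschitz bump adapted to $B$. Using the regularity of the atoms of level $i<k$ and the cancellation of those of level $i\ge k$, we get
\[
\Big(\sum_{B\in\mathcal B_k}\norm{g_{<k}-\xi_B}_{3\Lambda B}^2\Big)^{1/2}\lesssim\sum_i8^{-\abs{i-k}}\gamma_i .
\]
Since the $Q_B$ are local and uniformly bounded, we may replace $g_{<k}$ with the constant $\xi_B$ in~\eqref{eq:para}.

Take $\xi\in\C^N$ and a ball $B_0$ of radius $r$, and apply \textsc{step I} to $\mathbf 1_{(1+3\Lambda)B_0}\mathbf E\xi$. This shows that the sum of the $\norm{Q_B\mathbf E\xi}^2$, over the $B$ centred in $B_0$ and of radius at most $r$, is $\lesssim\abs\xi^2\abs{B_0}$. Carleson's embedding theorem on doubling spaces then gives $\sum_B\norm{Q_B\mathbf E\xi_B}^2\lesssim\norm g^2$.
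\end{proof}

\subsection{Approximation by Local Solutions}

We return to the non-Hermitian matrix $A$. For $B\in\mathcal B_i$, let $\Hc_B$ be the space of the $v\in V$ with $\rho_{B^*}(A^*Dv)=0$. For a field $w$, set
\[
\pi_B(w)\coloneqq\osc_{\Lambda B}(w)+t_i\norm w_{\Lambda B}.
\]

\begin{lem}\label{lem:finite}
There is a subspace $\Ec_B$ of $\Hc_B$, of dimension at most $q$, such that
\[
\inf_{v'\in\Ec_B}\norm{D(v-v')}_{16B}\lesssim\pi_B(Dv)\qquad(v\in\Hc_B).
\]
\end{lem}

\begin{proof}
By Lemmas~\ref{lem:cacc} and~\ref{lem:poinc}, $\norm{Dv}_{16B}\lesssim\pi_B(Dv)$ on a subspace $\Hc'$ of $\Hc_B$ of codimension at most $q$. The left-hand side is continuous for the seminorm $\pi_B(D\,\cdot\,)$, so that we may assume that $\Hc'$ is closed for it. Lift an Auerbach basis of $\Hc_B/\Hc'$ to elements of seminorm at most $2$, and let $\Ec_B$ be their span. Then every $v\in\Hc_B$ is the sum of an element of $\Ec_B$ and of an element of $\Hc'$ with seminorm at most $(1+2q)\pi_B(Dv)$.
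\end{proof}

The next result is the core of the proof.

\begin{prop}\label{prop:approx}
For every $u\in V$ there are $v_B\in V$ such that
\[
\sum_i\sum_{B\in\mathcal B_i}\delta_B^2\lesssim\norm{Du}^2,\qquad\text{where}\quad\delta_B\coloneqq t_i^{-m}\norm{u-v_B}_{8B}+\rho_{8B}(ADv_B).
\]
The $v_B$ of any given level are linear combinations, with bounded coefficients, of the same $q+1$ elements of $V$.
\end{prop}

\begin{proof}
\textsc{Step I} Set $A_\theta\coloneqq e^{\mathrm i\theta}A$, where $\theta\in\R$ is so small that $A_\theta+A_\theta^*\ge\kappa$. Every $\mathbf x\in\mathfrak H$ has a unique representation
\[
\mathbf x=(w+w',\,A_\theta w-A_\theta^*w'),\qquad\text{and we set}\qquad\Ab\mathbf x\coloneqq(A_\theta w+A_\theta^*w',\,w-w').
\]
Then $\langle\Ab\mathbf x,\mathbf x\rangle=2\operatorname{Re}\langle A_\theta w,w\rangle+2\operatorname{Re}\langle A_\theta w',w'\rangle$. Hence, $\Ab$ is Hermitian and bounded above and below, and Lemma~\ref{lem:relax} applies.

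Take $\mathbf x\coloneqq(Du,0)\in\Kc$. Fix $B\in\mathcal B_i$, and from now on let $w,w'$ be the fields which represent $\mathbf U_{i+1}\mathbf x$. They depend only on $i$ and $\theta$. Define
\[
\varepsilon_B\coloneqq\norm{Q_B\mathbf x}+\pi_B(w')+\sum_{k>i}8^{i-k}\Big(\sum_{\substack{B'\in\mathcal B_k\\B'^*\cap16B\ne\emptyset}}\norm{Q_{B'}\mathbf x}^2\Big)^{1/2}.
\]
By Lemma~\ref{lem:relax} and bounded overlap, $\sum_B\varepsilon_B^2\lesssim\norm{Du}^2$. We may assume that $u\ne0$ and increase the $\varepsilon_B$ slightly, so that they are strictly positive.

Since $\mathbf U_{i+1}\mathbf x\in\Kc$, we have $w+w'=Du_\theta$ for some $u_\theta\in V$, and $A_\theta w-A_\theta^*w'\perp DV$. The first component of $Q_{B'}\mathbf x$ is $D\varphi$ for some $\varphi\in V$ which vanishes outside $B'^*$. Since $m\ge1$, \eqref{eq:tele} and~\eqref{eq:fried} give
\begin{equation}\label{eq:close}
\norm{u-u_\theta}_{16B}\lesssim t_i^m\varepsilon_B .
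\end{equation}
The first component of $Q_B\mathbf x$ has norm $\rho_{B^*}(A_\theta w+A_\theta^*w')$. Hence,
\begin{equation}\label{eq:harm}
\rho_{B^*}(Aw)+\rho_{B^*}(A^*w')\le\varepsilon_B .
\end{equation}
The norm of the second component of $Q_B\mathbf x$ is the distance of $w-w'$ from $DV$ in $L^2(B^*)$. Thus, $\norm{w'-Dv}_{B^*}\le\varepsilon_B$ for some $v\in V$. By~\eqref{eq:harm} and the Lax--Milgram lemma, we may correct $v$ by a function vanishing outside $B^*$ so that $v\in\Hc_B$ and $\norm{w'-Dv}_{B^*}\lesssim\varepsilon_B$. Then $\pi_B(Dv)\lesssim\varepsilon_B$, and Lemma~\ref{lem:finite} gives
\begin{equation}\label{eq:fin}
\inf_{v\in\Ec_B}\norm{w'-Dv}_{16B}\lesssim\varepsilon_B .
\end{equation}

\textsc{Step II} Let $x_B$ be the centre of $B$, and set $\eta\coloneqq(1-d(\,\cdot\,,x_B)/(16t_i))_+$. Take $v\in\Ec_B$, and set $\mathbf y\coloneqq(A_\theta^*Dv,-Dv)$.

For $B'\in\mathcal B_k$ with $k>i$, let $c$ be the infimum of $\eta^2$ on $B'^*$. Then $0\le\eta^2-c\lesssim8^{i-k}\eta$ on $B'^*$. If $c>0$, then $B'^*\subseteq B^*$, so that $Q_{B'}\mathbf x\in\Kc_B$. Since $v\in\Hc_B$, the field $\mathbf y$ is orthogonal to $\Kc_B$. In every case, then,
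\[
\abs{\langle Q_{B'}\mathbf x,\eta^2\mathbf y\rangle}=\abs{\langle Q_{B'}\mathbf x,(\eta^2-c)\mathbf y\rangle}\lesssim8^{i-k}\norm{Q_{B'}\mathbf x}\norm{\eta Dv}_{B'^*}.
\]
By~\eqref{eq:tele}, $\abs{\langle\mathbf U_{i+1}\mathbf x-\mathbf x,\eta^2\mathbf y\rangle}\lesssim\varepsilon_B\norm{\eta Dv}$. In this pairing the terms with $w$ cancel. Setting $\zeta\coloneqq e^{-2\mathrm i\theta}$, we obtain
\begin{equation}\label{eq:gal}
\abs[\big]{\big\langle(A+\zeta A^*)\eta w'-A\eta Du,\,\eta Dv\big\rangle}\lesssim\varepsilon_B\norm{\eta Dv}\qquad(v\in\Ec_B).
\end{equation}

Let $P$ be the orthogonal projection of $L^2(G;\C^N)$ onto $E\coloneqq\eta D\Ec_B$. Let $a$ be the restriction of $PA$ to $E$, and set $g\coloneqq P(A\eta Du)$. \emph{None of $E$, $a$, $g$ depends on $\theta$.} The inverses of $a^*$ and of $a+\zeta a^*$ have norm at most $1/\kappa$. Therefore, \eqref{eq:fin} and~\eqref{eq:gal} imply that
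\begin{equation}\label{eq:rat}
\norm{\eta w'-(\zeta+T)^{-1}(a^*)^{-1}g}\lesssim\varepsilon_B,\qquad\text{where}\quad T\coloneqq(a^*)^{-1}a,\quad\norm T\le\kappa^{-2}.
\end{equation}

\textsc{Step III} Fix, once and for all, distinct small angles $\theta_0,\dots,\theta_q$, and mark with an index $j$ the objects which correspond to $\theta_j$. Set $r\coloneqq\dim E\le q$ and
\[
c_j\coloneqq\frac{\det(\zeta_j+T)}{\prod_{l\le r,\ l\ne j}(\zeta_j-\zeta_l)}\qquad(j=0,\dots,r),
\]
with $c_0\coloneqq1$ if $r=0$. These numbers are uniformly bounded. The polynomial $\det(\zeta+T)$ is monic of degree $r$, while $\det(\zeta+T)(\zeta+T)^{-1}$ is a polynomial of degree less than $r$. Taking divided differences of order $r$, we find
\[
\sum_jc_j=1,\qquad\sum_jc_j(\zeta_j+T)^{-1}=0 .
\]
By~\eqref{eq:rat}, and since $\eta\ge1/2$ on $8B$, we get $\norm{\sum_jc_jw'_j}_{8B}\lesssim\sum_j\varepsilon_{B,j}$.

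Set $v_B\coloneqq\sum_jc_ju_{\theta_j}$. Then
\[
u-v_B=\sum_jc_j(u-u_{\theta_j}),\qquad ADv_B=\sum_jc_jAw_j+A\sum_jc_jw'_j .
\]
Hence, $\delta_B\lesssim\sum_j\varepsilon_{B,j}$ by~\eqref{eq:close} and~\eqref{eq:harm}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:pos}]
\textsc{Step I} Take $u\in V$, and take $v_B,\delta_B$ as in Proposition~\ref{prop:approx}. Fix a level $i$, and set $t\coloneqq t_i$ and $\Delta_i^2\coloneqq\sum_{B\in\mathcal B_i}\delta_B^2$. The functions $\psi_B\coloneqq\chi_B/\sum_{B'\in\mathcal B_i}\chi_{B'}$ form a partition of unity with the same bounds as the $\chi_B$. By~\eqref{eq:interp},
\begin{equation}\label{eq:part}
\sum_{B\in\mathcal B_i}\norm{D(\psi_B\varphi)}^2\lesssim\norm{D\varphi}^2+t^{-2m}\norm\varphi^2\qquad(\varphi\in V).
\end{equation}
In particular, $v\coloneqq\sum_B\psi_Bv_B$ belongs to $V$. Clearly, $\norm{u-v}\lesssim t^m\Delta_i$.

If $2B$ meets $2B'$, then $4B\subseteq8B'$, and Lemma~\ref{lem:cacc} gives $N_{2B}(v_{B'}-v_B)\lesssim\delta_B+\delta_{B'}$. Since $v-v_B=\sum_{B'}\psi_{B'}(v_{B'}-v_B)$, we infer that $\sum_B\norm{D(v-v_B)}_{2B}^2\lesssim\Delta_i^2$. Hence, $\sum_B\rho_{2B}(ADv)^2\lesssim\Delta_i^2$. By~\eqref{eq:part},
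\[
\abs{\langle ADv,D\varphi\rangle}\lesssim\Delta_i\big(\norm{D\varphi}+t^{-m}\norm\varphi\big)\qquad(\varphi\in V).
\]

Set $J_i\coloneqq(1+t_i^{2m}L)^{-1}$ and $\varphi\coloneqq v-J_iv$. Then $t^{-2m}\norm\varphi^2+\langle AD\varphi,D\varphi\rangle=\langle ADv,D\varphi\rangle$, so that $\norm\varphi\lesssim t^m\Delta_i$. As $J_i$ is a contraction, also $\norm{u-J_iu}\lesssim t^m\Delta_i$. Summing over $i$ and letting $i_1\to\infty$, we obtain
\begin{equation}\label{eq:quad}
\sum_{i\in\N}t_i^{-2m}\norm{u-J_iu}^2\lesssim\norm{Du}^2 .
\end{equation}

\textsc{Step II} Maximal accretive operators satisfy quadratic estimates~\cite{Mc2}. Thus, for $u\in\Dom(L)$,
\[
\norm{L^{1/2}u}^2\asymp\int_0^\infty\norm{u-(1+sL)^{-1}u}^2\,\frac{\dd s}{s^2}.
\]
The part with $s\ge t_0^{2m}$ is $\lesssim\norm u^2$. The remaining part is controlled by~\eqref{eq:quad}, because $(1+s'L)(1+sL)^{-1}$ is uniformly bounded when $s\asymp s'$. Therefore, $\norm{L^{1/2}u}\lesssim\norm{Du}$ on $\Dom(L)$. By density, $V\subseteq\Dom(L^{1/2})$ with the same inequality. The same applies to $L^*$, so that
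\[
\kappa\norm{Du}^2\le\abs{\langle L^{1/2}u,(L^*)^{1/2}u\rangle}\lesssim\norm{L^{1/2}u}\norm{Du}\qquad(u\in\Dom(L)).
\]
Since $\Dom(L)$ is a core for $L^{1/2}$, the proof is complete.
\end{proof}

The domains of the powers of a maximal accretive operator form a complex interpolation scale. We therefore get the following extension, to rough operators, of the independence of the spaces $F^{2,2}_\alpha$ from the defining operator.

\begin{cor}
If $\Omega=G$ in Theorem~\ref{teo:pos}, then $\Dom(L^{\alpha/(2m)})=F^{2,2}_\alpha(G)$ for every $\alpha\in[0,m]$.
\end{cor}

\section{Characterization}\label{sec:5}

\begin{teo}\label{teo:char}
Let $G$ be graded, and take $\lambda\ge\max_jd_j$. Consider the following conditions:
\begin{enumerate}
\item[\textnormal{(1)}] $\sum_j\gamma_j/\lfloor\lambda/d_j\rfloor\le1$ for every $\gamma\in\N^n$ with $\sum_j\gamma_jd_j\le\lambda$;
\item[\textnormal{(2)}] $W^{\lambda,2}(G)$ is the space $F^{2,2}_\alpha(G)$ for some filtration of $\gf$ and some $\alpha>0$;
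\item[\textnormal{(3)}] $W^{\lambda,2}(G)$ has the Kato property;
\item[\textnormal{(4)}] there are a family $D$ which spans $U_\lambda$ and $\varepsilon\in(0,1/2]$ such that $W^{\lambda,2}(G)\subseteq\Dom((D^*aD)^{1/2})$ for every scalar $a\in C^\infty(G)$ with $\abs{a-1}\le\varepsilon$.
\end{enumerate}
Then $(1)\Leftrightarrow(2)\Rightarrow(3)\Rightarrow(4)$. If at most one value occurs exactly once among $d_1,\dots,d_n$, then the four conditions are equivalent.
\end{teo}

\begin{proof}
Assume (1), and set $m\coloneqq\max_jk_j$. Give $X_j$ the new weight $d'_j\coloneqq m/k_j$, and filter $\gf$ by the spans of the iterated brackets of the $X_j$ of at most a given new weight. Since the $X_j$ are linearly independent modulo $[\gf,\gf]$, they form a minimal basis for this filtration, with degrees $d'_j$. Moreover, $m$ is a common multiple of the $d'_j$.

Condition (1) says that every word of old weight at most $\lambda$ has new weight at most $m$. Thus, $U_\lambda$ consists of operators of new degree at most $m$, and it contains the identity and the $X_j^{k_j}=X_j^{m/d'_j}$. Then (2) follows from Proposition~\ref{prop:known}. Since test functions are dense in $F^{2,2}_m(G)$ by~\cite{BCP}, (3) follows from Theorem~\ref{teo:pos} with $\Omega=G$.

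Assume (2), and let $\Lc'$ be an operator as in Proposition~\ref{prop:known} for the filtration in question. Take $D$ spanning $U_\lambda$. By the closed graph theorem, $\norm{Du}\asymp\norm{(1+\Lc')^su}$ for some $s>0$. One has $\Lc'e_\omega=p(\omega)e_\omega$, where $p$ is a sum of even powers of real linear forms. Take $u=\chi_re_\omega$ and let $r\to\infty$. By~\eqref{eq:window}, applied to $D$ and to the powers of $\Lc'$, and by the spectral theorem, $\mu(\omega)\asymp(1+p(\omega))^s$. In particular,
\[
\mu(\omega)\lesssim\sum_j\mu(\omega_j\mathbf e_j).
\]
If $\gamma$ were a mixed corner, and the only maximizer for $w$, then the choice $\omega=(R^{w_j})_j$ would give $R^{\gamma\cdot w}\lesssim\sum_jR^{k_jw_j}$ for $R\ge1$. This is false for large $R$. Hence, (1) holds by Lemma~\ref{lem:corners}\,(1).

It is clear that (3) implies (4). Finally, under the assumption on the $d_j$, if (1) fails then $\Cc_\lambda$ is non-planar by Lemma~\ref{lem:corners}, and (4) fails by Theorem~\ref{teo:neg}.
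\end{proof}

\end{document}
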